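\documentclass[11pt, twoside]{amsart}

\title{Localizations of Quivers and Curves are Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

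\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We prove that inverting finitely many matrices over a free algebra, or over the path algebra of a finite quiver, always gives an algebra with a finite quadratic Gr\"obner basis, and hence a non-homogeneous Koszul algebra. The same holds for localizations of the category of sheaves on a projective curve. The normal words are non-commutative partial fractions, and they yield an explicit linear basis of the free skew-field.
\end{abstract}

\maketitle

\section{Introduction}

Laugwitz and Retakh \cite{LR} studied the Koszul property for algebras of quasi-Pl\"ucker coordinates. These algebras arise from a free algebra by inverting certain matrices. We show that the particular choice of matrices plays no role: every finitely generated localization of a free algebra is Koszul. The reason is that the partial fraction decomposition extends to rational functions in non-commuting variables.

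Algebras are taken over a field $\Bbbk$, which is arbitrary except in Sections \ref{freefield} and \ref{curves}. Modules are right modules, and $\underline{n}=\lbrace 1,\ldots,n\rbrace$. For a class $\cS$ of modules or sheaves, $\cS^\perp$ consists of all $X$ with $\Hom(S,X)=\Ext^1(S,X)=0$ for every $S\in\cS$. The class ${}^\perp\cS$ is defined dually.

\subsection{Commutative Partial Fractions}\label{classical}

If $\Bbbk$ is algebraically closed, then the functions
\begin{equation}\label{classicalbasis}
1,\qquad x^p,\qquad (x-c)^{-p},\qquad\text{for } p\geq 1,\ c\in \Bbbk,
\end{equation}
are a basis of $\Bbbk(x)$. Any product of the simple fractions $x$ and $z_c=(x-c)^{-1}$ is expanded in this basis by the rules
\begin{equation}
z_cz_d=(c-d)^{-1}(z_c-z_d)\quad (c\neq d),\qquad\quad xz_c=z_cx=1+cz_c.
\end{equation}
If finitely many poles are allowed, these rules are a finite quadratic Gr\"obner basis, and the length of a normal word is the order of its pole.

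\subsection{Non-commutative Fractions}

Let $\Sigma$ be a set of maps between finitely generated projective modules over an algebra $\Lambda$, for instance a set of matrices. The \emph{universal localization} $\Lambda_\Sigma$ is the initial algebra under $\Lambda$ over which all these maps become invertible \cite{Coh,Sch}. Localizations of free algebras and path algebras include group algebras of free groups, Leavitt path algebras, and the non-commutative polygons of \cite[Section 2.1]{BR}. Together with affine curves, they are basic examples of smooth non-commutative affine spaces in the sense of \cite{KR}. The \emph{free skew-field} $\cF$ of Amitsur and Cohn, in which the quasi-determinants of \cite{GR,GGRW} live, is a colimit of such localizations.

A localization is defined by generators and relations, and it is difficult to see its size from the definition. For $\cF$, Cohn and Reutenauer \cite{CR} attach to each element a minimal linear representation, unique up to equivalence; see also \cite{Schr}. This normal form does not depend linearly on the element. We are not aware of an earlier description of a vector space basis of $\cF$ in two or more variables. Gr\"obner bases are known for special localizations, such as Leavitt path algebras \cite{AAJZ}, and were used for quasi-Pl\"ucker coordinates in \cite{LR}.

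\subsection{Gr\"obner Bases and the Koszul Property}

Fix finitely many generators of an algebra $A$ which, together with $1$, are linearly independent. Fix also a total order on words in these generators which refines the order by length and is compatible with concatenation. A word is \emph{normal} if it is not equal in $A$ to a linear combination of smaller words. The normal words are a basis of $A$, and their subwords are normal.

\begin{definition}\label{defgroebner}
The algebra $A$ has a \emph{quadratic Gr\"obner basis} if, for some such choices, a word is normal whenever all of its subwords of length two are normal.
\end{definition}

In this case $A$ is presented by the finitely many relations which rewrite the non-normal words of length two. Their quadratic parts present the associated graded algebra $\gr A$, and $\gr A$ is Koszul by Priddy's theorem \cite{Pri}, \cite[Chapter 4]{PP}. Thus $A$ is \emph{non-homogeneous Koszul} \cite[Chapter 5]{PP}. We write $H(A,t)$ for the Hilbert series of $\gr A$.

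\subsection{Results and Method}

The main result is Theorem \ref{mainthm}: every non-zero localization of the path algebra of a finite quiver at finitely many maps has a quadratic Gr\"obner basis. There is no condition on the field or on the maps, which need not be square or injective. Relations on the quiver cannot be allowed, see Example \ref{sharp}.

For free algebras the normal form is explicit. Theorem \ref{basisthm} shows that $\cF$ has a basis consisting of $1$ and products
\[
u\,L_1^{-1}C_1L_2^{-1}\cdots C_{p-1}L_p^{-1}\,v,
\]
where the $L_s$ are irreducible linear matrices and $u$, $C_s$, $v$ run through bases of explicit finite-dimensional spaces. For one variable this is (\ref{classicalbasis}). In Section \ref{pluecker} we return to quasi-Pl\"ucker coordinates and obtain standard monomials and a closed Hilbert series. Section \ref{curves} treats curves (Theorem \ref{curvethm}).

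All of these results come from a filtration by pole order, which is computed in Theorem \ref{polethm}. The module theory behind it is classical. Families of orthogonal bricks go back to Ringel \cite{Rin}, and iterated universal extensions are a standard tool for perpendicular categories and universal localization \cite{GL,Sch,AS}. The formula for the graded pieces may be compared with Drinfeld's formula for morphisms in a dg quotient \cite{Dri}. What we add is the multiplication on these pieces. It only involves the two tensor factors which meet, and this forces the Gr\"obner basis to be quadratic. We do not know whether every finitely generated formally smooth algebra is Koszul.

\section{Definition of the Pole Filtration}\label{polesect}

In this section $\Lambda$ is any algebra. Let $\cS=\lbrace S_\alpha\rbrace$ be a family of $\Lambda$-modules with resolutions
\begin{equation}\label{resolution}
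0\longrightarrow U_\alpha\xrightarrow{\ \sigma_\alpha\ }V_\alpha\xrightarrow{\ \pi_\alpha\ }S_\alpha\longrightarrow 0
\end{equation}
by finitely generated projective modules. We assume that $\cS$ is a \emph{semibrick}. This means that each $D_\alpha=\End(S_\alpha)$ is a skew-field, and that $\Hom(S_\alpha,S_\beta)=0$ for $\alpha\neq\beta$.

Write $\Lambda_\cS$ for the localization at all $\sigma_\alpha$. For any $\Sigma$, restriction of scalars identifies the $\Lambda_\Sigma$-modules with the full subcategory of $\Lambda$-modules $X$ for which $\Hom(\sigma,X)$ is bijective for all $\sigma\in\Sigma$, cf. \cite[Chapter 4]{Sch}. In particular, the $\Lambda_\cS$-modules form the category $\cS^\perp$.

Let $P$ be a finitely generated projective $\Lambda$-module with $\Hom(S_\alpha,P)=0$ for all $\alpha$. We want to describe the algebra
\[
A=\End(P\otimes_\Lambda\Lambda_\cS).
\]
It will be built from the spaces
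\begin{equation}
N_\alpha=\Ext^1(S_\alpha,P),\qquad E_{\alpha\beta}=\Ext^1(S_\beta,S_\alpha),\qquad M_\alpha=\Hom(P,S_\alpha),
\end{equation}
and the Yoneda products $\mu\colon M_\alpha\otimes_\Bbbk N_\beta\to E_{\alpha\beta}$. For $p\geq 1$ put
\begin{equation}\label{Bp}
B_p=\bigoplus_{\alpha_1,\ldots,\alpha_p}N_{\alpha_1}\otimes E_{\alpha_1\alpha_2}\otimes\cdots\otimes E_{\alpha_{p-1}\alpha_p}\otimes M_{\alpha_p},
\end{equation}
where the $s$-th tensor product is over $D_{\alpha_s}$. Define $B_q\times B_p\to B_{q+p}$ by
\begin{equation}\label{product}
(w\otimes m)\cdot(\eta\otimes w')=w\otimes\mu(m\otimes\eta)\otimes w',\qquad m\in M_\alpha,\ \eta\in N_\beta.
\end{equation}

\begin{theorem}\label{polethm}
The algebra $A$ has an exhaustive filtration $F_0\subset F_1\subset\cdots$ with the following properties.
\begin{enumerate}
\item[(i)] $F_0=\End_\Lambda(P)$, and $F_p/F_{p-1}\cong B_p$ for $p\geq 1$.
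\item[(ii)] $F_qF_p\subset F_{q+p}$, and for $p,q\geq1$ the induced product is (\ref{product}).
\item[(iii)] For $u\colon U_\alpha\to P$ and $v\colon P\to V_\alpha$, the fraction $u\sigma_\alpha^{-1}v$ lies in $F_1$. Its class in $B_1$ is $[u]\otimes\pi_\alpha v$, where $[u]\in N_\alpha$ is the pushout of (\ref{resolution}) along $u$.
\end{enumerate}
\end{theorem}

We call the class in $B_p$ of an element of $F_p$ its \emph{symbol}.

\begin{proof}
Consider the functors
\[
h(X)=\bigoplus_\alpha\Hom(S_\alpha,X),\qquad e(X)=\bigoplus_\alpha\Ext^1(S_\alpha,X).
\]
By (\ref{resolution}) they commute with filtered colimits, and a short exact sequence $0\to X'\to X\to X''\to 0$ gives an exact sequence
\begin{equation}\label{sixterm}
0\to h(X')\to h(X)\to h(X'')\to e(X')\to e(X)\to e(X'')\to 0.
\end{equation}
Given a sum $T=\bigoplus_\alpha T_\alpha$ of right $D_\alpha$-spaces, we abbreviate
\[
T\otimes S=\bigoplus_\alpha T_\alpha\otimes_{D_\alpha}S_\alpha,\qquad T\otimes E=\bigoplus_{\alpha,\beta}T_\alpha\otimes_{D_\alpha}E_{\alpha\beta}.
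\]
Then $e(T\otimes S)=T\otimes E$. As $\cS$ is a semibrick, $h(T\otimes S)=T$, and every map $f\colon T\otimes S\to T'\otimes S$ equals $h(f)\otimes S$.

Put $P_0=P$. Having defined $P_{p-1}$, put $T_p=e(P_{p-1})$ and form the universal extension
\begin{equation}\label{universal}
0\longrightarrow P_{p-1}\longrightarrow P_p\longrightarrow T_p\otimes S\longrightarrow 0,
\end{equation}
that is, the extension whose connecting map $h(T_p\otimes S)\to e(P_{p-1})$ is the identity of $T_p$. Starting from $h(P_0)=0$, the sequence (\ref{sixterm}) shows inductively that
\begin{equation}\label{threefacts}
h(P_p)=0,\qquad e(P_{p-1})\to e(P_p)\text{ is zero},\qquad T_{p+1}\cong T_p\otimes E.
\end{equation}
The last isomorphism is obtained by applying $e$ to the projection in (\ref{universal}).

By the first two statements of (\ref{threefacts}), the union $P_\infty=\bigcup_pP_p$ lies in $\cS^\perp$. For $X\in\cS^\perp$, all restriction maps $\Hom(P_p,X)\to\Hom(P_{p-1},X)$ are bijective, and therefore
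\begin{equation}\label{reflection}
\Hom(P_\infty,X)=\Hom(P,X).
\end{equation}
This is the universal property of $P\otimes_\Lambda\Lambda_\cS$. Hence $A=\End(P_\infty)=\Hom(P,P_\infty)$, and we define
\[
F_p=\Hom(P,P_p).
\]
The filtration is exhaustive since $P$ is finitely generated. Since $P$ is projective, $F_p/F_{p-1}=\Hom(P,T_p\otimes S)$, which is $B_p$ by (\ref{threefacts}). This proves (i).

The connecting maps from $h(P_{r+1}/P_r)$ and from $h(P_\infty/P_r)$ to $e(P_r)$ are both bijective. So every map $S_\alpha\to P_\infty/P_r$ has its image in $P_{r+1}/P_r$. Let $a\in F_q$, viewed as an endomorphism of $P_\infty$. If $a(P_{p-1})\subset P_{q+p-1}$, then $a$ induces a map $T_p\otimes S\to P_\infty/P_{q+p-1}$, and it follows that $a(P_p)\subset P_{q+p}$. By induction this holds for all $p$, so $F_qF_p\subset F_{q+p}$.

Now let $q\geq1$, and let $a_p\colon T_p\to T_{q+p}$ be the result of applying $e$ to $a\colon P_{p-1}\to P_{q+p-1}$. By naturality of connecting maps, the map
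\[
P_p/P_{p-1}\longrightarrow P_{q+p}/P_{q+p-1}
\]
induced by $a$ is $a_p\otimes S$. Applying $e$ to it gives $a_{p+1}=a_p\otimes E$. Finally, $a_1\colon e(P)\to T_q\otimes E$ is obtained by applying $e$ to the symbol of $a$, which is a map $\sum w\otimes m\colon P\to T_q\otimes S$. Thus $a_1(\eta)=\sum w\otimes\mu(m\otimes\eta)$. For $b\in F_p$, the symbol of $ab$ is the symbol of $b$ followed by $a_p\otimes S$, and (ii) follows.

For (iii), note that $u\sigma_\alpha^{-1}$ is the unique map $V_\alpha\to P_\infty$ extending $u$. It induces a map $S_\alpha\to P_\infty/P$ whose image under the connecting map is $[u]$. Hence it has values in $P_1$, and modulo $P$ it is $[u]\otimes\pi_\alpha$.
\end{proof}

\section{Koszulness of Localized Path Algebras}\label{quivers}

We first extract a Gr\"obner basis from Theorem \ref{polethm}, and then show that the theorem applies to every localization of a path algebra.

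\begin{proposition}\label{groebnerprop}
In the situation of Theorem \ref{polethm}, assume that $\Lambda$ is finite-dimensional, $\cS$ is finite, and $P\neq0$. Assume further that $\mu\colon M_\alpha\otimes N_\beta\to E_{\alpha\beta}$ is surjective whenever $S_\alpha$ is not projective. Then $A$ has a quadratic Gr\"obner basis.
\end{proposition}

\begin{proof}
If $S_\alpha$ is projective, then $N_\alpha$ and all $E_{\beta\alpha}$ vanish. Such an index occurs in no non-zero summand of (\ref{Bp}), and we disregard it.

Choose a $D_\alpha$-basis $I_\alpha$ of $N_\alpha$ and a $\Bbbk$-basis $J_\alpha$ of $M_\alpha$, and order the disjoint unions of the $I_\alpha$ and of the $J_\alpha$. Call $(j,i)\in J_\alpha\times I_\beta$ \emph{admissible} if $\mu(j\otimes i)$ is not in the right $D_\beta$-span of the images of the lexicographically smaller pairs. The images of the admissible pairs are a $D_\beta$-basis of $E_{\alpha\beta}$. So $B_p$ has a $\Bbbk$-basis consisting of the \emph{standard symbols}
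\begin{equation}\label{standardsymbol}
i_1\otimes\mu(j_1\otimes i_2)\otimes\cdots\otimes\mu(j_{p-1}\otimes i_p)\otimes j_p,
\end{equation}
where $(i_s,j_s)\in I_{\alpha_s}\times J_{\alpha_s}$ and all pairs $(j_s,i_{s+1})$ are admissible.

As generators we take elements $z_{ij}\in F_1$ with symbol $i\otimes j$, for $(i,j)\in I_\alpha\times J_\alpha$, together with a basis $y_1,\ldots,y_r$ of a complement of $\Bbbk$ in $F_0$. By (\ref{product}), the symbol of $z_{i_1j_1}\cdots z_{i_pj_p}$ is (\ref{standardsymbol}). Hence the words
\begin{equation}\label{standardwords}
1,\qquad y_1,\ \ldots,\ y_r,\qquad z_{i_1j_1}\cdots z_{i_pj_p}\quad\text{with all $(j_s,i_{s+1})$ admissible,}
\end{equation}
are a basis of $A$.

Order the $z_{ij}$ lexicographically by $(i,j)$, place the $y_s$ before them, and order words by length and then lexicographically. A word of length two which contains some $y_s$ lies in $F_1$, so it is a combination of shorter words. If $(j,i')$ is not admissible, then $\mu(j\otimes i')=\sum_s\mu(j_s\otimes i_s')d_s$ with $(j_s,i'_s)<(j,i')$. The symbol of $z_{ij}z_{i'j'}$ is then
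\[
\sum_s\,(i\otimes j_s)\cdot(i'_s\otimes d_sj').
\]
So, modulo $F_1$, the word $z_{ij}z_{i'j'}$ is a combination of words $z_{ij_s}z_{i'_sj''}$, all of which are smaller.

Consequently, a word all of whose subwords of length two are normal appears in (\ref{standardwords}). In particular every normal word appears there. Since the normal words and the words (\ref{standardwords}) are both bases, the two sets coincide.
\end{proof}

The following observation is standard \cite{GL}.

\begin{lemma}\label{widelemma}
In an abelian category with $\Ext^2=0$, every class of the form ${}^\perp\cS$ or $\cS^\perp$ is closed under kernels, cokernels and extensions.
\end{lemma}

\begin{proof}
If two terms of a short exact sequence lie in such a class, so does the third. It thus suffices to consider images. Let $Z$ be the image of a map $Y\to Y'$ in ${}^\perp\cS$, and let $X\in\cS$. Then $\Hom(Z,X)$ embeds in $\Hom(Y,X)=0$, and $\Ext^1(Z,X)$ is a quotient of $\Ext^1(Y',X)=0$. The other case is dual.
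\end{proof}

\begin{theorem}\label{mainthm}
Let $\Gamma$ be a finite quiver, possibly with loops and oriented cycles, and let $\Sigma$ be a finite set of maps between finitely generated projective $\Bbbk\Gamma$-modules. If the algebra $(\Bbbk\Gamma)_\Sigma$ is non-zero, then it has a quadratic Gr\"obner basis. In particular, it is non-homogeneous Koszul.
\end{theorem}

\begin{proof}
We first pass to a finite-dimensional algebra. Every finitely generated projective $\Bbbk\Gamma$-module is a direct sum of the modules $e_v\Bbbk\Gamma$ attached to the vertices \cite{Ber1}. So the elements of $\Sigma$ are matrices whose entries are combinations of paths. Replacing a map $\sigma+\tau\rho$ by
\begin{equation}\label{higman}
\begin{pmatrix}\sigma&\tau\\-\rho&1\end{pmatrix}
\end{equation}
does not change the localization. Repeating this step (Higman's trick), we may assume that only paths of length at most one occur.

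Let $\Lambda$ be the path algebra of the following bipartite quiver. It has two indecomposable projective modules $P_v$ and $P'_v$ for each vertex $v$ of $\Gamma$. Its arrows are one map $t_v\colon P_v\to P'_v$ for each $v$, and one map $P_v\to P'_w$ for each arrow $e_v\Bbbk\Gamma\to e_w\Bbbk\Gamma$ of $\Gamma$. After the $t_v$ are inverted, $\bigoplus_vP_v$ becomes a projective generator with endomorphism algebra $\Bbbk\Gamma$. Each element of $\Sigma$ comes from a map from a sum of modules $P_v$ to a sum of modules $P_w'$. If $\Sigma'$ consists of these maps and the $t_v$, then
\begin{equation}\label{corner}
(\Bbbk\Gamma)_\Sigma\cong\End\Big(\bigoplus_vP_v\otimes_\Lambda\Lambda_{\Sigma'}\Big).
\end{equation}

Next we replace $\Sigma'$ by a semibrick. As $\Lambda$ is hereditary, each $\sigma\in\Sigma'$ is the direct sum of the map $\ker\sigma\to0$ and a projective resolution of $\coker\sigma$. So the $\Lambda_{\Sigma'}$-modules form the category $G^\perp$, where $G$ is the sum of all these kernels and cokernels. Let $\cW$ be the category of finite-dimensional modules in ${}^\perp(G^\perp)$. By Lemma \ref{widelemma} it is an abelian subcategory, and it contains $G$. Let $\cS$ consist of the composition factors of $G$ in $\cW$, one from each isomorphism class. This is a finite semibrick, by Schur's lemma. We have $G^\perp\subset\cS^\perp$ because $\cS\subset\cW$, and $\cS^\perp\subset G^\perp$ because $G$ is an iterated extension of members of $\cS$. Hence $\Lambda_{\Sigma'}=\Lambda_\cS$.

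It remains to check the hypotheses of Proposition \ref{groebnerprop}. The modules $P_v$ are simple. If $P_v$ belongs to $\cS$, then it contributes zero to (\ref{corner}). Let $P$ be the sum of the other $P_v$, so that $(\Bbbk\Gamma)_\Sigma\cong\End(P\otimes_\Lambda\Lambda_\cS)$. A non-zero map $S_\alpha\to P_v$ is a split surjection, hence an isomorphism. Thus $\Hom(S_\alpha,P)=0$.

Suppose that $S_\alpha$ is not projective. Then $\Hom(P_v,S_\alpha)=0$ for all $P_v$ in $\cS$. So the cokernel of the evaluation map $M_\alpha\otimes_\Bbbk P\to S_\alpha$ has no composition factor $P_v$ at all. It is therefore a sum of tops of modules $P'_v$, and these are injective. By (\ref{sixterm}), the functor $\Ext^1(S_\beta,-)$ turns the evaluation map into a surjection, and this surjection is $\mu$.
\end{proof}

The quiver with one vertex gives the case of free algebras. Counting normal words, which are walks in a finite graph, gives the statement on Hilbert series below.

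\begin{corollary}
Every non-zero algebra obtained from $\Bbbk\langle x_1,\ldots,x_g\rangle$ by inverting finitely many rectangular matrices is non-homogeneous Koszul. For suitable generators it has a rational Hilbert series. If $\Bbbk$ is computable, it has solvable word problem.
\end{corollary}

\begin{example}\label{sharp}
Theorem \ref{mainthm} fails for quivers with relations. By \cite{NRS}, for every finitely presented algebra $R$ some matrix algebra over $R$ is obtained from a finite-dimensional quiver algebra with relations by inverting arrows. For $\Bbbk=\mathbb{Q}$ we can choose $R$ with unsolvable word problem, and then there is no finite Gr\"obner basis.
\end{example}

\section{A Basis of the Free Skew-Field \texorpdfstring{$\cF$}{F}}\label{freefield}

In this section $\Bbbk$ is algebraically closed, and $\cF$ is the free skew-field on $x_1,\ldots,x_g$. A matrix is \emph{linear} if its entries lie in the span $X$ of $1,x_1,\ldots,x_g$. A \emph{pencil} of size $d$ is a linear $d\times d$-matrix
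\[
L=A_0+A_1x_1+\cdots+A_gx_g,\qquad A_j\in \Bbbk^{d\times d}.
\]
For a subspace $U\subset\Bbbk^d$ put $L[U]=\sum_jA_jU$.

We use two known results. First, $\cF$ is the universal localization of $\Bbbk\langle x_1,\ldots,x_g\rangle$ at the set of all matrices which are invertible over $\cF$, namely the full matrices \cite[Section 7.5]{Coh}. Second, a pencil is invertible over $\cF$ if and only if
\begin{equation}\label{semistable}
\dim L[U]\geq\dim U\qquad\text{for all }U\subset\Bbbk^d,
\end{equation}
see \cite[Theorem 1]{FR}. We call $L$ \emph{irreducible} if (\ref{semistable}) holds, with equality only for $U=0$ and $U=\Bbbk^d$. This is stability in the sense of \cite{Kin}.

We make the following choices, in which $T$ and $T'$ denote scalar matrices.
\begin{enumerate}
\item[(i)] A set $\cL$ of representatives for the irreducible pencils under $L\mapsto T'LT$, with $T,T'$ invertible. It contains the pencil $1$ of size one, which plays the role of the pole at infinity.
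\item[(ii)] For $L\in\cL$ of size $d$, a set $\cM_L$ of linear columns giving a basis of $X^d/L\Bbbk^d$.
\item[(iii)] For $L,L'\in\cL$ of sizes $d,d'$, a set $\cE_{LL'}$ of linear matrices giving a basis of $X^{d\times d'}$ modulo the matrices $LT+T'L'$.
\end{enumerate}

\begin{theorem}\label{basisthm}
The free skew-field $\cF$ has a $\Bbbk$-basis consisting of $1$ and the elements
\begin{equation}\label{partialfraction}
u\,L_1^{-1}C_1L_2^{-1}\cdots C_{p-1}L_p^{-1}\,v,\qquad p\geq1,
\end{equation}
where $L_s\in\cL$, $C_s\in\cE_{L_sL_{s+1}}$, $v\in\cM_{L_p}$, and $u$ is a standard basis row.

More generally, let $\cL'$ be a subset of $\cL$ containing $1$. Then $1$ and the elements (\ref{partialfraction}) with all $L_s\in\cL'$ are a basis of the localization $A_{\cL'}$ of the free algebra at $\cL'$.
\end{theorem}

\begin{proof}
We first show that $A_\cL=\cF$. By (\ref{higman}), $\cF$ is the localization at all pencils satisfying (\ref{semistable}). If such a pencil has $\dim L[U]=\dim U$ for a proper non-zero $U$, then in suitable bases it is block triangular, with two square diagonal blocks which again satisfy (\ref{semistable}). By induction on the size, it becomes invertible once all irreducible pencils are inverted. So it suffices to prove the second statement.

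Let $\Lambda$ be the Kronecker algebra with two indecomposable projective modules $P,P'$, where $\Hom(P,P')=X$ and $\Hom(P',P)=0$. A pencil $L\in\cL'$ is a map $P^d\to P'^d$. It is injective because $P$ is simple and the $A_j$ have no common kernel. Let $S_L$ be its cokernel, and $\cS=\lbrace S_L\mid L\in\cL'\rbrace$. Inverting the pencil $1$ identifies $P$ with $P'$ and turns $\End(P)$ into the free algebra. Hence $\End(P\otimes_\Lambda\Lambda_\cS)=A_{\cL'}$.

A map $S_{L'}\to S_L$ is a pair of scalar matrices with $LT=T'L'$. For such a pair,
\[
L'[\ker T]\subset\ker T',\qquad L[\im T]\subset\im T'.
\]
By (\ref{semistable}), the first inclusion gives $\operatorname{rk}T'\leq\operatorname{rk}T$ and the second gives $\operatorname{rk}T'\geq\operatorname{rk}T$. So equality holds in (\ref{semistable}) for both $\ker T$ and $\im T$. By irreducibility, $T$ and $T'$ are both zero or both invertible. Thus $\cS$ is a semibrick, and $\End(S_L)=\Bbbk$ as $\Bbbk$ is algebraically closed.

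From the resolutions we read off that $\Hom(S_L,P)=0$ and
\[
N_L=\Bbbk^{1\times d},\qquad E_{LL'}=X^{d\times d'}/\lbrace LT+T'L'\rbrace,\qquad M_L=X^d/L\Bbbk^d,
\]
and that $\mu(v\otimes u)$ is the class of the matrix $vu$. By Theorem \ref{polethm}(iii), the symbol of $uL^{-1}v$ is $u\otimes v$. Write each $C_s$ as a sum of products of a linear column and a scalar row. Then (\ref{partialfraction}) becomes a sum of products of $p$ such fractions, and by Theorem \ref{polethm}(ii) its symbol is
\[
u\otimes C_1\otimes\cdots\otimes C_{p-1}\otimes v.
\]
These tensors are a basis of $B_p$, so the claim follows from Theorem \ref{polethm}(i).
\end{proof}

In particular, each $A_{\cL'}$ is the subalgebra of $\cF$ spanned by a subset of the basis. A rational function thus has a well-defined finite set of poles in $\cL$, namely the pencils in its expansion, and it lies in $A_{\cL'}$ exactly when its poles lie in $\cL'$.

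\begin{corollary}\label{hilbertcor}
Suppose that $\cL'$ is finite, and let $\Delta$ be the sum of the squares of the sizes of its members. Then $A_{\cL'}$ has a quadratic Gr\"obner basis on $g\Delta$ generators of the form $uL^{-1}v$, and
\begin{equation}\label{hilbert}
H(A_{\cL'},t)=\frac{1+(\Delta-1)t}{1-\big((g-1)\Delta+1\big)t}.
\end{equation}
\end{corollary}

\begin{proof}
Proposition \ref{groebnerprop} applies with $F_0=\Bbbk$, so the filtration by length is the pole filtration. We have $\dim N_L=d$, $\dim M_L=gd$ and
\[
\dim E_{LL'}=(g+1)dd'-2dd'+\dim\Hom(S_{L'},S_L)=(g-1)dd'+\delta_{LL'}.
\]
The vector of sizes is an eigenvector of the matrix $(\dim E_{LL'})$, with eigenvalue $\lambda=(g-1)\Delta+1$. Hence $\dim B_p=g\Delta\lambda^{p-1}$, and summing gives (\ref{hilbert}).
\end{proof}

\begin{example}$~$
\begin{enumerate}
\item[(i)] For $g=1$ the irreducible pencils are $1$ and $x-c$. The set $\cE_{LL'}$ has one element if $L=L'$ and is empty otherwise, so we recover (\ref{classicalbasis}). For $g\geq2$ no $\cE_{LL'}$ is empty, and different poles occur together in one basis element.
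\item[(ii)] Take variables $x,y$, and choose $\cM_1=\lbrace x,y\rbrace$, $\cM_{x+y}=\lbrace 1,x\rbrace$ and $\cE_{1,x+y}=\lbrace x\rbrace$. Then
\[
(x^{-1}+y^{-1})^{-1}=x-x(x+y)^{-1}x
\]
is a partial fraction expansion, with terms of pole order one and two.
\item[(iii)] Inverting $xy-yx$ is the same as inverting the irreducible pencil
\[
\begin{pmatrix}0&x&y\\-x&0&1\\-y&-1&0\end{pmatrix}.
\]
Here $\Delta=1+9$. So $\Bbbk\langle x,y\rangle[(xy-yx)^{-1}]$ has a Gr\"obner basis of $180$ quadratic relations on $20$ generators, and Hilbert series
\[
\frac{1+9t}{1-11t}=1+20t+220t^2+2420t^3+O(t^4).
\]
\end{enumerate}
\end{example}

\section{Standard Monomials for the Algebras \texorpdfstring{$Q_n^{(k)}$ and $Q_n$}{Qn(k) and Qn}}\label{pluecker}

We recall the algebras of \cite[Sections 2 and 4]{LR}. Let $K$ be an interval in $\lbrace2,\ldots,n-1\rbrace$. The algebra $Q_n^K$ has generators $q_{ij}^I$, where $I\subset\underline n$, $|I|+1\in K$, $i,j\in\underline n$ and $i\notin I$. They satisfy $q_{ii}^I=1$, $q_{ij}^I=0$ for $j\in I$, and
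\begin{align}
q_{ij}^Iq_{jl}^I&=q_{il}^I,&&i,j\notin I,\label{rel1}\\
q_{ij}^{N\setminus\lbrace i,j\rbrace}q_{jm}^{N\setminus\lbrace j,m\rbrace}&=-q_{im}^{N\setminus\lbrace i,m\rbrace},&&i,j,m\in N\text{ distinct},\label{rel2}\\
\sum_{j\in J}q_{ij}^Iq_{ji}^{J\setminus j}&=1,&&|J|=|I|+1,\label{rel3}\\
q_{il}^{I\cup m}+q_{im}^Iq_{ml}^{I\cup i}&=q_{il}^I,&&i,m\notin I\text{ distinct},\label{rel4}
\end{align}
whenever all terms are defined. The algebra $Q_n^{(k)}$ is the case $K=\lbrace k\rbrace$, and $Q_n$ is the case $K=\lbrace2,\ldots,n-1\rbrace$.

For $|J|\in K$ and $i\in J$ we write $q_{ij}(J)=q_{ij}^{J\setminus i}$. This equals $\delta_{ij}$ if $j\in J$, so the actual generators are the $q_{ij}(J)$ with $i\in J$ and $j\notin J$.

\begin{lemma}\label{relationlemma}
The relations (\ref{rel1})--(\ref{rel4}) are equivalent to
\begin{equation}\label{cocycle}
\sum_{j\in J'}q_{ij}(J)\,q_{jl}(J')=q_{il}(J),\qquad |J|\leq|J'|,\ i\in J,\ l\in\underline n.
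\end{equation}
\end{lemma}

\begin{proof}
Each of the four relations is a case of (\ref{cocycle}). The pairs of sets to use are, in this order,
\[
(I\cup i,\,I\cup j),\qquad(N\setminus j,\,N\setminus m),\qquad(I\cup i,\,J),\qquad(I\cup i,\,I\cup\lbrace i,m\rbrace),
\]
with $l=m$ in the second case and $l=i$ in the third.

For the converse, first let $|J|=|J'|$ and put $I=J\setminus i$. If $l\in J'$, there is nothing to prove. If $l\notin I$, multiply $\sum_{j\in J'}q^I_{lj}q_{jl}(J')=1$ on the left by $q_{il}^I$ and use (\ref{rel1}). If $l\in I\setminus J'$, choose $m\in J'\setminus I$ and put $N=J'\cup l$. The previous case gives
\[
\sum_{j\in N\setminus m}q_{ij}^I\,q_{jm}^{N\setminus\lbrace j,m\rbrace}=q_{im}^I,
\]
in which the term $j=l$ vanishes. Multiplying on the right by $q_{ml}(J')$ and using (\ref{rel2}), we find $\sum_{j\in J'}q^I_{ij}q_{jl}(J')=0$, as required.

Equation (\ref{cocycle}) says that the matrix $q(J)=(q_{ij}(J))_{i\in J,\,j\in\underline n}$ is a left multiple of $q(J')$; the multiplier is then determined by the columns in $J'$. This property is transitive. By (\ref{rel4}) it holds for $J'=J\cup m$, so it holds whenever $|J|\leq|J'|$.
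\end{proof}

Call a word in the generators \emph{standard} if it has no subword
\begin{equation}\label{forbidden}
q_{ij}(J)\,q_{jl}(J'),\qquad\text{where }|J|\leq|J'|,\ J\neq J',\ j=\max(J'\setminus J).
\end{equation}

\begin{theorem}\label{plueckerthm}
The relations (\ref{cocycle}) are a quadratic Gr\"obner basis for $Q_n^K$, and the standard words are a basis of this algebra. With $g=k(n-k)$ and $r=\binom nk$ we have
\begin{equation}
H(Q_n^{(k)},t)=\frac{1+(r-1)t}{1-\big((g-1)r+1\big)t}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Lambda$ be the path algebra with indecomposable projective modules $P_1,\ldots,P_n$ and $V_k$ for $k\in K$, whose arrows are maps $P_i\to V_{\max K}$ and $V_{k+1}\to V_k$. Write $a_i$ for the unique path $P_i\to V_k$. Let $S_J$ be the cokernel of the injective map
\[
a_J=(a_i)_{i\in J}\colon\bigoplus_{i\in J}P_i\longrightarrow V_{|J|},
\]
and put $P=P_1\oplus\cdots\oplus P_n$. The spaces $\Hom(S_{J'},S_J)$ and $E_{JJ'}$ are the kernel and cokernel of
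\[
\Hom(V_{|J'|},S_J)\longrightarrow\bigoplus_{j\in J'}\Hom(P_j,S_J)=\Bbbk^{J'\setminus J}.
\]
The source is zero if $|J|>|J'|$. Otherwise it is $\Bbbk$, and it is mapped diagonally. So the $S_J$ form a semibrick. Further, $\Hom(S_J,P)=0$, the space $N_J$ has a basis indexed by $i\in J$, and $M_J$ has a basis indexed by $j\notin J$. The element $\mu(j\otimes i)\in E_{JJ'}$ is zero for $i\neq j$, and is the class of the $j$-th unit vector for $i=j$.

In $A=\End(P\otimes_\Lambda\Lambda_\cS)$, let $z_{ij}(J)\colon P_j\to P_i$ be the $i$-th component of $a_J^{-1}a_j$. These elements satisfy (\ref{cocycle}), with $\delta_{ii}$ read as the identity of $P_i$. To see this, compose $a_l=\sum_{j\in J'}a_jz_{jl}(J')$ with the path $V_{|J'|}\to V_{|J|}$ and then with $a_J^{-1}$. Call a word a \emph{chain} if the second index of each letter equals the first index of the next. By Theorem \ref{polethm}, the symbols of the standard chains of length $p$ in the $z_{ij}(J)$ are a basis of $B_p$. So the standard chains and the identities of the $P_i$ are linearly independent in $A$.

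We transfer this to $Q_n^K$. Order the generators in any way which refines the order by second index, and order words by length and then lexicographically. The leading words of the non-trivial relations (\ref{cocycle}) are the words (\ref{forbidden}), each occurring once. An overlap of two of them is a chain, say from $i$ to $l$. Rewriting turns it into a combination of chains from $i$ to $l$, where the empty word counts as such a chain if $i=l$. Two complete reductions of the overlap therefore differ by a combination of standard chains from $i$ to $l$. This combination vanishes in $A$, so it is zero. By the Diamond Lemma \cite{Ber2}, the relations are a Gr\"obner basis.

Finally let $K=\lbrace k\rbrace$. In a standard word, the number of possible pairs of indices at which a letter with set $J$ meets a letter with set $J'$ is $g-1+\delta_{JJ'}$. So there are $gr\big((g-1)r+1\big)^{p-1}$ standard words of length $p\geq1$.
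\end{proof}

\begin{example}
For $k=2$ and $n=4$ we obtain
\[
H(Q_4^{(2)},t)=\frac{1+5t}{1-19t}=1+24t+456t^2+8664t^3+O(t^4).
\]
In $Q_4$, the case $J=\lbrace1,2\rbrace$, $J'=\lbrace2,3,4\rbrace$ of (\ref{cocycle}) contains the relation
\[
q_{13}^2q_{31}^{24}+q_{14}^2q_{41}^{23}=1.
\]
Its quadratic part is not a combination of the quadratic parts of (\ref{rel1})--(\ref{rel4}), since there sets of different sizes only meet when $J\subset J'$. So the relations used in \cite{LR} have to be enlarged to (\ref{cocycle}) before their quadratic parts present $\gr Q_n$.
\end{example}

\section{Localizations of Curves are also Koszul}\label{curves}

Let $C$ be a smooth connected projective curve over an algebraically closed field $\Bbbk$. We work in the category of quasi-coherent sheaves on $C$, where $\Ext^2=0$. The localization of this category at a coherent sheaf $G$ is $G^\perp$. If $G$ is a torsion sheaf, we obtain the sheaves on an affine curve. If $G$ is a vector bundle, then $G^\perp$ contains the bundles $X$ for which $G^\vee\otimes X$ has no cohomology, that is, the bundles off the theta divisor of $G$.

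The new difficulty is the lack of projective objects. Because of it, the graded pieces of low degree can be too small. The next lemma deals with this.

\begin{lemma}\label{veronese}
Let $B_p$ be defined by (\ref{Bp}) from finitely many finite-dimensional spaces, with all $D_\alpha=\Bbbk$ and all maps $\mu$ surjective. Let $A=\bigcup_pF_p$ be a filtered algebra with $F_0=\Bbbk$. Suppose that there are embeddings $F_p/F_{p-1}\to B_p$, compatible with products, which are bijective for all $p\geq c$, where $c\geq1$. Then $A$ has a quadratic Gr\"obner basis.
\end{lemma}

\begin{proof}
Put $m=2c$. For $1\leq p\leq m$, take lifts of a basis of $F_p/F_{p-1}$ as the generators of \emph{weight} $p$. For $p\geq c$ we use the basis of standard symbols (\ref{standardsymbol}), ordered lexicographically by $(i_1,j_1,\ldots,i_p,j_p)$. Of two generators with different weights, the heavier one is declared to be smaller. Words are ordered by length, then by total weight, and then lexicographically.

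If $m<w\leq2m$, then $w=a'+b'$, where $a'=\min(m,w-c)$ and $b'$ both lie between $c$ and $m$. As $\mu$ is surjective, $B_w=B_{a'}B_{b'}$. By induction on $w$, the space $F_w$ is spanned by the words of length two with weights $(a',b')$, together with words of length at most two and total weight less than $w$.

Consider a normal word $zz'$ with weights $(a,b)$. Then $a+b>m$, since $F_m$ is spanned by shorter words. By the previous paragraph, $a\geq\min(m,a+b-c)$. This gives the first two of the following statements.
\begin{enumerate}
\item[(a)] We have $a>c$.
\item[(b)] If $b>c$, then $a=m$.
\item[(c)] If $b\geq c$, then the last index of $z$ and the first index of $z'$ form an admissible pair.
\item[(d)] The symbols of the normal words of length two and fixed total weight are linearly independent.
\end{enumerate}
Indeed, if (c) or (d) failed, the symbol of a normal word would be a combination of symbols of smaller words of the same length and total weight. For (c) this is seen as in the proof of Proposition \ref{groebnerprop}. The remainder lies in a lower step of the filtration, which is also spanned by smaller words.

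Now let $z_1\cdots z_l$, with $l\geq3$, be a word all of whose subwords of length two are normal. By (a) and (b), the letters $z_1,\ldots,z_{l-2}$ have weight $m$. So the total weight lies in the interval $(m(l-1),ml]$, and it determines $l$. Write $i\otimes\xi$ for the symbol of $z_{l-1}z_l$, where $i$ is the first index of $z_{l-1}$. By (c), the symbol $\omega\otimes j$ of $z_1\cdots z_{l-2}$ is standard and $(j,i)$ is admissible. The symbol of the whole word is
\[
\omega\otimes\mu(j\otimes i)\otimes\xi.
\]
Here $\omega\otimes\mu(j\otimes i)$ is a member of a basis, and it determines $z_1,\ldots,z_{l-2}$ and $i$. Together with (d), this shows that the words all of whose subwords of length two are normal are linearly independent. They include the normal words, which span $A$. Hence they are all normal.
\end{proof}

\begin{theorem}\label{curvethm}
Let $G$ be a non-zero coherent sheaf on $C$ with $G^\perp\neq0$. Then $G^\perp$ is equivalent to the category of modules over an algebra with a quadratic Gr\"obner basis, and hence over a non-homogeneous Koszul algebra.
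\end{theorem}

\begin{proof}
We begin with an observation: if $X\neq0$, then ${}^\perp X$ cannot contain both a non-zero coherent torsion sheaf and a non-zero vector bundle $Y$. Otherwise, by Lemma \ref{widelemma}, it contains the skyscraper sheaf at some point $o$, and then $Y(-so)$ for all $s\geq0$. But $\Hom(Y(-so),X)\neq0$ for large $s$.

Let $\cW$ be the abelian category of coherent sheaves in ${}^\perp(G^\perp)$. Every coherent sheaf is the sum of a torsion sheaf and a vector bundle. So by the observation, $\cW$ consists either of torsion sheaves or of vector bundles. In the second case, proper subobjects in $\cW$ have smaller rank. Hence $G$ has finite length in $\cW$. As in the proof of Theorem \ref{mainthm}, its composition factors form a finite semibrick $\cS$ with $\cS^\perp=G^\perp$.

Choose a line bundle $P$ of such negative degree that, for all $\alpha$, we have $\Hom(S_\alpha,P)=\Ext^1(P,S_\alpha)=0$ and the evaluation map $M_\alpha\otimes P\to S_\alpha$ is surjective. By (\ref{sixterm}), all maps $\mu$ are surjective.

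We claim that $\Ext^1(P,X)=0$ for $X\in G^\perp$. If the $S_\alpha$ are vector bundles, then $P$ embeds in $S_\alpha$, so $\Ext^1(P,X)$ is a quotient of $\Ext^1(S_\alpha,X)=0$. Otherwise $\cW$ contains the skyscraper sheaf at some point $o$, and the maps $\Ext^1(P,X)\to\Ext^1(P(-so),X)$ are bijective. Every class comes from a coherent subsheaf of $X$, so by Serre vanishing it is mapped to zero for large $s$. This proves the claim.

If in addition $\Hom(P,X)=0$, then $X=0$. Indeed, ${}^\perp X$ then contains $P$ and the $S_\alpha$. If $S_\alpha$ is a vector bundle of rank $r$, then ${}^\perp X$ also contains the cokernel of an embedding $P^r\to S_\alpha$. This is a torsion sheaf, and it is non-zero because $\Hom(S_\alpha,P)=0$. So in both cases the observation applies.

Now construct sheaves $P_p$ and $P_\infty$ as in the proof of Theorem \ref{polethm}. This is possible because $h$ and $e$ again commute with filtered colimits and satisfy (\ref{sixterm}). The category $G^\perp$ is closed under kernels, cokernels and direct sums. By (\ref{reflection}) and the last two paragraphs, the functor $\Hom(P_\infty,-)$ on $G^\perp$ is exact, commutes with direct sums, and vanishes on no non-zero object. So $P_\infty$ is a compact projective generator, and $G^\perp$ is equivalent to the category of modules over $A=\End(P_\infty)$.

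The projectivity of $P$ entered the description of the filtration $F_p=\Hom(P,P_p)$ only through the surjectivity of $F_p/F_{p-1}\to B_p$. In the present setting these maps are still injective and compatible with products, and they are bijective when $\Ext^1(P,P_{p-1})=0$. Since $\Ext^1(P,S_\alpha)=0$, the spaces $\Ext^1(P,P_p)$ are successive quotients of the finite-dimensional space $\Ext^1(P,P)$. Their colimit is $\Ext^1(P,P_\infty)=0$, so they vanish for large $p$. Finally, $F_0=\Bbbk$ and all $D_\alpha=\Bbbk$. Lemma \ref{veronese} completes the proof.
\end{proof}

\end{document}
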